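# A short proof of convergence for the well-balanced thick-interface scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutin, Coquel and LeFloch proved that their well-balanced scheme for the thick-interface coupling of two scalar conservation laws converges for bounded data. Their proof uses an entropy dissipation estimate, Young measures, and a uniqueness theorem for measure-valued solutions. We give an elementary, self-contained proof that uses none of these. It also gives a total variation bound and an error estimate, of order $\sqrt{\Delta x}$ for BV data.

## 1. The theorem

### The equation

Let $\gamma_\pm$ be $C^1$ bijections of $\mathbb R$ with $\gamma_\pm'>0$, let $f^\pm\in C^1(\mathbb R)$, and let $v\in W^{2,\infty}(\mathbb R;[0,1])$. Let $u_0\in L^\infty(\mathbb R)$ have essential infimum $m$ and essential supremum $M$. Put

$$\mathcal C_0(u,v)=(1-v)\gamma_-(u)+v\gamma_+(u),\qquad \mathcal C_1(u,v)=(1-v)f^-(\gamma_-(u))+vf^+(\gamma_+(u)),$$

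and define $f$ by $f(\mathcal C_0(u,v),v)=\mathcal C_1(u,v)$. The thick-interface model of [1] is the following equation for $w=\mathcal C_0(u,v)$:

$$\partial_t w+\partial_x f(w,v)=\partial_v\mathcal C_1(u,v)\,v',\qquad w(0)=w_0:=\mathcal C_0(u_0,v).$$

A *Kružkov solution* is a function $w$, bounded on each strip $[0,T]\times\mathbb R$, such that $\operatorname{ess\,lim}_{t\to0}w(t)=w_0$ in $L^1_{\rm loc}$ and, for every smooth convex $U$,

$$\partial_tU(w)+\partial_x\mathcal Q(u,v)-\partial_v\mathcal Q(u,v)\,v'\le0,\qquad \mathcal Q(u,v)=\int^uU'(\mathcal C_0(\theta,v))\,\partial_u\mathcal C_1(\theta,v)\,d\theta, \tag{1}$$

in the sense of distributions on $t>0$. The constant lower limit of integration does not affect (1).

### The scheme

Let $h=\Delta x$, $\lambda=\Delta t/h$, $x_j=jh$ and $t^n=n\Delta t$. Cells carry integer indices $j$, and interfaces carry half-integer indices $i$. Let $v_{j+1/2}$ be the mean of $v$ over $(x_j,x_{j+1})$, and set

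$$A_i=\mathcal C_0(\cdot,v_i),\quad B_i=\mathcal C_1(\cdot,v_i),\quad f_i=f(\cdot,v_i),\quad A_j=\tfrac12(A_{j-1/2}+A_{j+1/2}).$$

The numerical fluxes $g_i(a,b)=g(a,b;v_i)$ are locally Lipschitz, nondecreasing in $a$, nonincreasing in $b$, and satisfy $g_i(a,a)=f_i(a)$.

The initial values $u_j^0$ are the cell averages of $u_0$. Write $u_j=u_j^n$ and $u_j'=u_j^{n+1}$. For $i=j+\frac12$ put

$$a_i=A_i(u_j),\qquad b_i=A_i(u_{j+1}),\qquad G_i=g_i(a_i,b_i).$$

The scheme of [1, §2.2] is

$$A_j(u_j')=A_j(u_j)-\lambda(G_{j+1/2}-G_{j-1/2})+\lambda D_j,\qquad D_j=B_{j+1/2}(u_j)-B_{j-1/2}(u_j). \tag{2}$$

Let $u_h=u_j^n$ on $[t^n,t^{n+1})\times(x_{j-1/2},x_{j+1/2})$, let $v_h=v_{j+1/2}$ on $(x_j,x_{j+1})$, and let $w_h=\mathcal C_0(u_h,v_h)$.

### The CFL condition

For all $i$ and all $a,b\in A_i([m,M])$ we require

$$\lambda|f_i'(a)|\le\tfrac12, \tag{3}$$

$$\lambda\max\big(|g_i(a,b)-f_i(a)|,\ |g_i(a,b)-f_i(b)|\big)\le\tfrac12|a-b|. \tag{4}$$

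Only (3) is displayed as a hypothesis in [1]. Condition (4) is taken for granted there: it is equivalent to the assertion, in the proof of [1, Proposition 4.1], that the two updated subcell states lie between $a$ and $b$.

For the Godunov, Engquist–Osher and Rusanov fluxes, (4) follows from (3), because the maximum in (4) is at most $|a-b|\sup|f_i'|$. For an arbitrary monotone flux it does not follow, and **the theorem is false if (4) is omitted** (see §5).

Let $L$ be a mesh-independent constant such that the maximum in (4) is at most $L|a-b|$. If $\lambda$ is fixed or bounded below, (4) supplies such an $L$. We also allow $\lambda\to0$, in which case the local Lipschitz bound on $g$ is understood to be uniform in $v$.

### Statement

Define

$$\|\varphi\|=\int_{\mathbb R}|\varphi(x)|e^{-|x|}\,dx,\qquad \omega(\varepsilon)=\sup_{|z|\le\varepsilon}\|u_0(\cdot+z)-u_0\|.$$

By continuity of translations, $\omega(\varepsilon)\to0$ as $\varepsilon\to0$ for every bounded $u_0$.

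**Theorem.** *Assume (3) and (4).*

**(a)** *The functions $w_h$ are uniformly bounded on $\mathbb R_+\times\mathbb R$. As $h,\Delta t\to0$, they converge to the unique Kružkov solution $w$ in $L^\infty(0,T;L^p_{\rm loc}(\mathbb R))$, for all $T<\infty$ and $1\le p<\infty$.*

**(b)** *For each $T$ there is a constant $C$, independent of the mesh, such that whenever $\max(h,\Delta t)\le\varepsilon\le1$,*

$$\operatorname*{ess\,sup}_{0<t<T}\|w_h(t)-w(t)\|\le C\Big(\omega(\varepsilon)+\frac{h+\omega(h)}{\varepsilon}\Big). \tag{5}$$

**(c)** *If $u_0\in BV$, then $TV(u_h(t))\le C\,TV(u_0)$ for $t\le T$, and the left side of (5) is $O(\sqrt h+\Delta t)$.*

Part (a) is the main theorem of [1], Theorem 2.1. The norm $L^\infty_t$ in that statement must be taken over bounded time intervals, as §5 also shows.

## 2. Previous work and what is new

The only earlier proofs of (a) that I know are the original one [1] and its multidimensional version [2]. Both papers regard a total variation bound as out of reach. In [1] such a bound is obtained only for $\gamma_\pm=\mathrm{Id}$ and the Godunov flux.

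The proof in [1] follows Coquel and LeFloch [3]. It derives a quadratic entropy dissipation estimate from subcell entropy inequalities and passes to a Young measure. It then applies an extension of DiPerna's uniqueness theorem [4] to inhomogeneous equations. The proofs of the subcell inequalities, of the initial trace property and of that extension are omitted or referred to the literature.

**Parts (b) and (c), and the proof of (a), are new.** We measure everything relative to the steady states $u\equiv k$, which the equation and the scheme share. This has two consequences.

1. The dependence on $x$ changes the jumps of the numerical solution only by a *relative* error. Hence their weighted sum is controlled by its initial value, which is $o(1/h)$ for all bounded data. This replaces the entropy dissipation estimate.
2. In the doubling of variables, every term caused by the dependence on $x$ carries a factor $|u-k|$. These terms can be bounded in absolute value and absorbed by Gronwall's lemma. This replaces the measure-valued theory and gives uniformity in time directly.

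The proof uses no compactness argument and quotes no theorem about conservation laws. As in [1], the statement presupposes that a Kružkov solution exists, but §4 shows that this too follows from the proof.

The tools are adapted from earlier work. Lemma 1 is a perturbation of Harten's argument [5]. Lemma 2 is an elementary form of the entropy stability of E-schemes, studied by Tadmor [6] and by Makridakis and Perthame [7]. Entropies centered at steady states are used by Audusse and Perthame [8]. Lemma 4 borrows the viewpoint of the kinetic formulation [9]. Lemma 5 is the method of Kružkov [10] and Kuznetsov [11], with residuals in the style of Bouchut and Perthame [12]. Related error estimates are known for conservative equations with Panov-type flux and BV data [13], and for homogeneous equations with Hölder data [14].

## 3. Proof of the theorem

Fix $T$ and a compact interval $K\supset[m,M]$. We work on $0\le t\le T+1$ with $h,\Delta t\le1$. The constants in $C$ and $O(\cdot)$ depend only on $T,K,L,v,\gamma_\pm,f^\pm$. Note that a translation by at most $1$ changes $\|\cdot\|$ by a factor of at most $e$.

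Write $A(u,x)=\mathcal C_0(u,v(x))$ and $B(u,x)=\mathcal C_1(u,v(x))$. On $K\times\mathbb R$ we have $A_u\ge1/C$, and $A_u,B_u,A_{ux},B_{ux}$ are bounded. For $u,k\in K$ define

$$\eta(u,k,x)=|A(u,x)-A(k,x)|,\qquad q(u,k,x)=\operatorname{sgn}(u-k)\big(B(u,x)-B(k,x)\big),$$

and let $S(u,k,x)$ be the partial derivative of $q$ in its last argument. These three functions are symmetric in $(u,k)$ and satisfy

$$\begin{gathered}C^{-1}|u-k|\le\eta,\qquad \eta+|q|+|S|\le C|u-k|,\\ |\eta(u,k,x)-\eta(u,k,y)|+|q(u,k,x)-q(u,k,y)|\le C|x-y|\,|u-k|.\end{gathered} \tag{6}$$

### Step 1. The jumps stay small

Let $J_h$ equal $J_j:=|u_{j+1}-u_j|+|u_j-u_{j-1}|$ on the space-time cell $(n,j)$.

**Lemma 1.** *We have $m\le u_h\le M$, $\ |u_j'-u_j|\le C\min(1,\lambda)J_j$, and $\|J_h(t)\|\le C\omega(h)$. Moreover $TV(u_h(t))\le C\,TV(u_0)$.*

*Proof.* Let $d_i=b_i-a_i$. By monotonicity of $g_i$ and (4), we can write

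$$\lambda(f_i(a_i)-G_i)=c_i^-d_i,\qquad\lambda(f_i(b_i)-G_i)=c_i^+d_i,\qquad0\le c_i^\pm\le\min(\tfrac12,\lambda L).$$

The scheme becomes

$$P_j:=A_j(u_j')-A_j(u_j)=(c^-d)_{j+1/2}-(c^+d)_{j-1/2}. \tag{7}$$

Equivalently, $2A_j(u_j')=(a+2c^-d)_{j+1/2}+(b-2c^+d)_{j-1/2}$. Each bracket lies between the corresponding $a_i$ and $b_i$, hence in $A_i([m,M])$. So $m\le u_j'\le M$ by induction on $n$. The bound on $|u_j'-u_j|$ follows from (7).

The derivatives of $A_{j\pm1/2}$ and $A_j$ have ratio $1+O(h)$. Therefore

$$A_{j\pm1/2}(u_j')-A_{j\pm1/2}(u_j)=(1+O(h))P_j .$$

For $i=j+\frac12$, the new jump is thus $d_i'=d_i+(1+O(h))P_{j+1}-(1+O(h))P_j$. Since $hc_i^\pm\le L\Delta t$, we get

$$|d_i'|\le(1-c_i^--c_i^+)|d_i|+c_{i+1}^-|d_{i+1}|+c_{i-1}^+|d_{i-1}|+C\Delta t\big(|d_{i-1}|+|d_i|+|d_{i+1}|\big).$$

Multiply by $he^{-|x_i|}$ and sum over $i$. Neighboring weights have ratio $1+O(h)$. Using $hc_i^\pm\le L\Delta t$ again, we find that $V^n=h\sum_ie^{-|x_i|}|d_i^n|$ satisfies

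$$V^{n+1}\le(1+C\Delta t)V^n.$$

Hence $\|J_h(t^n)\|\le CV^n\le CV^0$. Finally $V^0\le C\omega(h)$, because $u_{j+1}^0-u_j^0$ is a cell average of $u_0(\cdot+h)-u_0$. Summing without weights gives the total variation bound. ∎

### Step 2. The scheme is almost entropic

We say that a $K$-valued function $u$ has *defect at most $\delta$* if there is a function $r\ge0$, with $\|r(t)\|\le\delta$ for all $t$, such that the following holds. For almost every $\tau\in(0,T+1)$, all $k\in K$, and all compactly supported Lipschitz $\phi\ge0$ on $\mathbb R^2$,

$$\Big[\int\eta\phi\,dx\Big]_{t=0}^{t=\tau}\le\int_0^\tau\!\!\int\Big(\eta\phi_t+q\phi_x+S\phi+r\,(\phi+|\nabla\phi|)\Big)dx\,dt+\sum_{t\in\{0,\tau\}}\int r\phi\,dx. \tag{8}$$

Here $\eta,q,S$ are evaluated at $(u(t,x),k,x)$.

We first prove an inequality at a single interface, whose index we drop.

**Lemma 2.** *Let $g$ be a monotone flux consistent with $f$. Suppose that (3) and (4) hold on an interval containing $0,a,b$, and that $f(0)=0$. Put*

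$$\alpha=a+\lambda f(a),\qquad\beta=b-\lambda f(b),\qquad\Gamma=2\lambda g(a,b).$$

*Then $|\alpha-\Gamma|+|\beta+\Gamma|\le|\alpha|+|\beta|$. If $ab>0$, all four numbers inside the absolute values have the sign of $a$.*

*Proof.* For every $z$ between $a$ and $b$, the number $\Gamma$ lies between $2\lambda f(z)$ and $\alpha-\beta$. Indeed, if $a\le b$, monotonicity gives $g(a,b)\le g(z,z)=f(z)$, and adding the two bounds in (4) gives $\Gamma\ge\alpha-\beta$. If $a\ge b$, both inequalities are reversed.

If $ab\le0$, take $z=0$. Then $\Gamma=\theta(\alpha-\beta)$ with $0\le\theta\le1$. So $\alpha-\Gamma=(1-\theta)\alpha+\theta\beta$ and $\beta+\Gamma=\theta\alpha+(1-\theta)\beta$, and the triangle inequality gives the claim.

If $ab>0$, take $z=a$ and $z=b$. Then $\alpha-\Gamma$ lies between $a-\lambda f(a)$ and $\beta$, while $\beta+\Gamma$ lies between $b+\lambda f(b)$ and $\alpha$. Since $\lambda|f(z)|\le|z|/2$, all these numbers have the sign of $a$, and equality holds. ∎

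**Lemma 3.** *The function $u_h$ has defect at most $C(h+\omega(h))$.*

*Proof.* Fix $k$. Subtract $A_i(k)$ from $A_i$, and subtract $B_i(k)$ from $B_i$ and $G_i$. This translates the graphs of $f_i$ and $g_i$ and preserves (2)–(4). So we may assume $A_i(k)=B_i(k)=0$ for all $i$. Let $\sigma$ and $\sigma'$ be the signs of $u_j-k$ and $u_j'-k$.

*A cell inequality.* Suppose $k\in[m,M]$. Use the notation of Lemma 2 at each interface, and define $Q_i$ by

$$|\alpha_i-\Gamma_i|=|\alpha_i|-2\lambda Q_i .$$

Lemma 2 says that $|\beta_i+\Gamma_i|\le|\beta_i|+2\lambda Q_i$. The scheme (2) reads

$$2A_j(u_j')=(\alpha-\Gamma)_{j+1/2}+(\beta+\Gamma)_{j-1/2}+\lambda D_j .$$

Both $\alpha_{j+1/2}$ and $\beta_{j-1/2}$ have sign $\sigma$, and their sum is $2A_j(u_j)+\lambda D_j$. Multiplying the last display by $\sigma'/2$ therefore gives

$$|A_j(u_j')|-|A_j(u_j)|+\lambda(Q_{j+1/2}-Q_{j-1/2})\le\lambda\,\frac{\sigma+\sigma'}2\,D_j. \tag{9}$$

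If $k\notin[m,M]$, all the signs agree. Then (9) holds with $Q_i=\sigma G_i$, since it is just (2) multiplied by $\sigma$.

*Consistency.* Let $i=j\pm\frac12$. We have $G_i=B_i(u_j)+O(J_j)$. If $k$ is outside the closed interval between the two values of $u_h$ adjacent to $i$, then $Q_i=\sigma G_i$. Otherwise $B_i(u_j)=O(J_j)$ and $|Q_i|\le|G_i|=O(J_j)$. In both cases, for $x$ in cell $j$,

$$Q_i=\sigma B_i(u_j)+O(J_j)=q(u_j,k,x)+O(h+J_j).$$

By Lemma 1, both $|A_j(u_j)|$ and $|A_j(u_j')|$ equal $\eta(u_j,k,x)+O(h+J_j)$.

Since $v'$ is Lipschitz, $\sigma D_j/h=S(u_j,k,x)+O(h)$. If $\sigma'\ne\sigma$, then $|D_j|/h\le C|u_j-k|\le C|u_j'-u_j|\le CJ_j$. So the right side of (9) equals $\Delta t\,\big(S(u_j,k,x)+O(h+J_j)\big)$.

*Interpolation.* On each space-time cell, let $\tilde\eta$ interpolate $|A_j(u_j)|$ and $|A_j(u_j')|$ linearly in $t$. Let $\tilde q$ interpolate $Q_{j-1/2}$ and $Q_{j+1/2}$ linearly in $x$. Then $\tilde\eta$ is Lipschitz in $t$ and $\tilde q$ is Lipschitz in $x$. With $r=C(h+J_h)$, which does not depend on $k$, we have shown

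$$\tilde\eta_t+\tilde q_x\le S+r,\qquad|\tilde\eta-\eta|+|\tilde q-q|\le r .$$

Multiplying by $\phi$ and integrating by parts gives (8). Lemma 1 bounds $\|r(t)\|$. ∎

### Step 3. Kružkov solutions have no defect

**Lemma 4.** *If $w=A(u,x)$ is a Kružkov solution and $u$ is $K$-valued, then $u$, with $u(0)=u_0$, has defect $0$.*

*Proof.* For $\Phi(t,x,\theta)$ that is Lipschitz in $(t,x)$ and compactly supported in $(0,T+1)\times\mathbb R$, set

$$\Lambda(\Phi)=\iint\!\int_k^{u(t,x)}\Big(\partial_t\big[A_u(\theta,x)\Phi\big]+\partial_x\big[B_u(\theta,x)\Phi\big]\Big)\,d\theta\,dx\,dt .$$

This does not depend on $k\in K$, because the integrand is a divergence in $(t,x)$. Inequality (1) says that $\Lambda\big(\phi\,U'(A(\theta,x))\big)\ge0$ for test functions $\phi\ge0$. By mollification, $\phi$ may be Lipschitz.

Let $\chi$ be smooth, nondecreasing, and equal to $\operatorname{sgn}$ outside $(-1,1)$. Put $\chi_\varepsilon=\chi(\cdot/\varepsilon)$. Apply (1) with $U'=\chi_\varepsilon(\cdot-c)$ and the test function $\frac12\phi\,\chi_\varepsilon'(c-A(k,x))$, and integrate over $c\in\mathbb R$. This gives

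$$\Lambda(\phi H_\varepsilon)\ge0,\qquad H_\varepsilon(\theta,x)=\tfrac12(\chi_\varepsilon*\chi_\varepsilon')\big(A(\theta,x)-A(k,x)\big).$$

For $|\theta-k|\ge C\varepsilon$ we have $H_\varepsilon=\operatorname{sgn}(\theta-k)$. For the remaining $\theta$ we have $|H_\varepsilon|\le1$ and $|\partial_xH_\varepsilon|\le C|\theta-k|/\varepsilon\le C$. Letting $\varepsilon\to0$ therefore yields

$$\iint(\eta\phi_t+q\phi_x+S\phi)\,dx\,dt=\Lambda\big(\phi\operatorname{sgn}(\theta-k)\big)\ge0. \tag{10}$$

For a general $\phi$, apply (10) to $\phi$ times a cutoff in time tending to $\mathbf 1_{(0,\tau)}$. Using the initial condition, we obtain (8) with $r=0$ at every Lebesgue point $\tau$ of $t\mapsto u(t)\in L^1(e^{-|x|}dx)$. ∎

### Step 4. Comparison

**Lemma 5.** *Let $u$ and $\bar u$ have defect at most $\delta$. Let $0<\varepsilon\le1$, and suppose that*

$$\|\bar u(s,\cdot+z)-\bar u(t)\|\le\mu\qquad\text{for }0\le t\le T,\quad t\le s\le t+\varepsilon,\quad 0\le z\le\varepsilon. \tag{11}$$

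*Then $E(t)=\|u(t)-\bar u(t)\|$ satisfies $E(\tau)\le C\big(E(0)+\mu+\delta/\varepsilon\big)$ for almost every $\tau<T$.*

*Proof.* Take $0\le\rho\in C_c^\infty((0,1)^2)$ with integral $1$, and put

$$\rho_\varepsilon=\varepsilon^{-2}\rho\Big(\frac{s-t}\varepsilon,\frac{y-x}\varepsilon\Big),\qquad\Psi=e^{-|x|}\rho_\varepsilon .$$

Below, $u=u(t,x)$ and $\bar u=\bar u(s,y)$. We write $\eta(x)$ for $\eta(u,\bar u,x)$, and likewise for $q$ and $S$.

Apply (8) to $u$ with $k=\bar u(s,y)$ and test function $\Psi$, and integrate over $(s,y)$. Then apply (8) to $\bar u$, in the variables $(s,y)$, with $k=u(t,x)$, and integrate over $(t,x)\in(0,\tau)\times\mathbb R$. In the second application $\Psi$ has compact support in $0<s<T+1$. We choose the final time beyond this support, so no boundary terms appear.

Add the two inequalities. With $I(t)=\iiint\eta(x)\Psi\,ds\,dy\,dx$, symmetry in $(u,k)$ gives

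$$I(\tau)-I(0)\le\int_0^\tau\!\!\iiint\Big(\eta(x)\Psi_t+\eta(y)\Psi_s+q(x)\Psi_x+q(y)\Psi_y+(S(x)+S(y))\Psi\Big)+\frac{C\delta}\varepsilon .$$

The last term collects the residuals, using $\iint|\nabla\rho_\varepsilon|\le C/\varepsilon$.

Now $\Psi_t+\Psi_s=0$ and $|\Psi_x+\Psi_y|\le\Psi$. Also $|x-y|\le\varepsilon$ on the support of $\Psi$. By (6), the integrand is at most

$$C\,|u-\bar u|\,e^{-|x|}\big(\rho_\varepsilon+\varepsilon|\nabla\rho_\varepsilon|\big).$$

The kernel in parentheses has mass at most $C$. By (11), the integral of this expression over $(x,s,y)$ is at most $C(E(t)+\mu)$. In the same way, (6) and (11) give $I(0)\le C(E(0)+\mu)$ and $E(\tau)\le CI(\tau)+\mu$. Hence

$$E(\tau)\le C\big(E(0)+\mu+\delta/\varepsilon\big)+C\int_0^\tau E(t)\,dt ,$$

and Gronwall's lemma finishes the proof. ∎

### Conclusion

Let $\max(h,\Delta t)\le\varepsilon\le1$. For $\bar u$ we take the numerical solution with the averaged data

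$$\bar u_0(x)=\frac1\varepsilon\int_0^\varepsilon u_0(x+z)\,dz .$$

These data take values in $[m,M]$, so Lemmas 1 and 3 apply to them with their own modulus $\bar\omega$. Since $\bar u_0$ is an average of translates of $u_0$, we have $\bar\omega(h)\le C\omega(h)$. Since $\bar u_0'=(u_0(\cdot+\varepsilon)-u_0)/\varepsilon$, we also have $\bar\omega(h)\le Ch\,\omega(\varepsilon)/\varepsilon$. We now check the inputs of Lemma 5.

- By Lemma 3, $\bar u$ has defect at most $C(h+\omega(h))$.
- Cell averaging gives $\|u_h(0)-u_0\|\le2\omega(h)$, and similarly $\|\bar u(0)-u_0\|\le2\bar\omega(h)+\omega(\varepsilon)\le C\omega(\varepsilon)$.
- A shift as in (11) crosses at most $2\varepsilon/h$ interfaces and $2\varepsilon/\Delta t$ time levels. By Lemma 1, each interface contributes at most $C\bar\omega(h)$ in norm, and each time level at most $C\lambda\bar\omega(h)$. So (11) holds with $\mu=C(\varepsilon/h)\bar\omega(h)\le C\omega(\varepsilon)$.

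Let $u$ be any function with defect at most $\delta$. Apply Lemma 5 to the pairs $(u,\bar u)$ and $(u_h,\bar u)$. The triangle inequality gives

$$\operatorname*{ess\,sup}_{0<t<T}\|u(t)-u_h(t)\|\le C\Big(\|u(0)-u_0\|+\omega(\varepsilon)+\frac{\delta+h+\omega(h)}\varepsilon\Big). \tag{12}$$

Now let $w=A(u,x)$ be any Kružkov solution, and choose $K$ to contain the values of $u$ for $t\le T+1$. By Lemma 4, (12) holds with $\delta=0$ and $u(0)=u_0$. Since $|w_h-w|\le C(|u_h-u|+h)$, this proves (5).

Let $h,\Delta t\to0$ and then $\varepsilon\to0$. This gives convergence in $L^\infty(0,T;L^1_{\rm loc})$. It also gives uniqueness, since every Kružkov solution is the limit of the same sequence. By Lemma 1,

$$\min_\pm\gamma_\pm(m)\le w_h\le\max_\pm\gamma_\pm(M)\qquad\text{on }\mathbb R_+\times\mathbb R,$$

so the convergence holds for every finite $p$. This proves (a) and (b).

For (c), the variation bound is in Lemma 1. The rate follows from $\omega(\varepsilon)\le\varepsilon\,TV(u_0)$ on taking $\varepsilon=\max(\sqrt h,\Delta t)$. ∎

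## 4. Existence as a by-product

This section is needed only if one prefers not to take existence from Kružkov's theory.

Take $K=[m,M]$. Estimate (12), with $u$ the numerical solution on a second mesh, shows that $(u_h)$ is Cauchy for $\|\cdot\|$, uniformly on bounded time intervals. Let $u$ be its limit. The jumps of $u_h$ in time have norm $O(\omega(h))$, so $u$ is continuous in time, and $u(0)=u_0$.

Passing to the limit in (8) gives (10) for all $k\in[m,M]$. The cases $k=m$ and $k=M$ show that $\Lambda$ vanishes on functions independent of $\theta$. For $\Phi=\phi\,U'(A(\theta,x))$ and $m<\theta<M$,

$$\Phi(\theta)=\frac{\Phi(m)+\Phi(M)}2+\frac12\int_m^M\phi\,U''(A(k,x))\,A_u(k,x)\operatorname{sgn}(\theta-k)\,dk .$$

The coefficient of $\operatorname{sgn}(\theta-k)$ is a nonnegative Lipschitz test function. Thus (10) gives $\Lambda(\Phi)\ge0$, which is (1). Hence $A(u,x)$ is a Kružkov solution.

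## 5. Why the statement must be read as in §1

These examples are not used in the proof. In all three, $\gamma_\pm=\mathrm{Id}$, the flux $g$ is monotone and consistent, and (3) holds.

**Condition (4) cannot be dropped, and its constant is sharp.** Take $f^\pm=0$, $g(a,b)=\nu(a-b)$ with $\nu>0$, $u_0=\mathbf 1_{x>0}$, and $\lambda$ fixed. Then (4) says that $\lambda\nu\le\frac12$. The sequence of jumps $d^n$ has Fourier transform

$$\big(1-4\lambda\nu\sin^2(\xi/2)\big)^n\cos(\xi/2).$$

If $\lambda\nu>\frac12$, its $\ell^2$ norm grows exponentially in $n$, while it has at most $2n+2$ nonzero entries. So $\sup_x|w_h(t,x)|\to\infty$ as $h\to0$, for every $t>0$.

**Without (4), boundedness fails even for the classical Lax–Friedrichs flux.** Take $f^-(w)=w$, $f^+(w)=-w$ and $\lambda=\frac12$. Let $v$ be nondecreasing, with $v=0$ for $x\le-1$ and $v=1$ for $x\ge1$. With $\kappa_i=1-2v_i$, the flux is $g_i(a,b)=\frac12\kappa_i(a+b)-(b-a)$. The numbers $z_j^n=(-1)^{j+n}u_j^n$ satisfy

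$$4z_j^{n+1}=(2-\kappa_{j+1/2})z_{j+1}^n+(2+\kappa_{j-1/2})z_{j-1}^n+(\kappa_{j-1/2}-\kappa_{j+1/2})z_j^n .$$

The coefficients are nonnegative and sum to at least $4$. So if $z^0\equiv1$, then $z^n$ is nondecreasing in $n$.

If $z^n$ stayed bounded, it would converge to a bounded fixed point $z\ge1$. For a fixed point, the quantity $F=\kappa_{j+1/2}(z_j+z_{j+1})-2(z_{j+1}-z_j)$ is independent of $j$. Averaging over long stretches on the far left gives $F\ge2$, and on the far right $F\le-2$. This is a contradiction.

Thus, for each $h$, the linear maps $u_0\mapsto u_h(t^n)$ are not uniformly bounded on $L^\infty$. By the Banach–Steinhaus and Baire theorems, there is a single $u_0\in L^\infty$ for which $w_h$ is unbounded on $\mathbb R_+\times\mathbb R$ for every $h=1/N$, $N\ge1$.

**Convergence is not uniform on $0<t<\infty$.** Take $f^\pm(w)=w$, the upwind flux, $\lambda=\frac12$ and $u_0=\sin x$. Each step multiplies the numerical amplitude by $\cos(h/2)$. So $w_h(t)\to0$ as $t\to\infty$, whereas $w=\sin(x-t)$.
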